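# Optimal investment under multiple defaults: a direct approach to the recursive BSDE system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiao, Kharroubi and Pham solved the exponential utility problem in a market with finitely many marked defaults and unbounded, nonconvex portfolio constraints. Their solution goes through a recursive system of quadratic backward stochastic differential equations (BSDEs). We give a short proof of their existence, uniqueness and verification theorem. It uses no result on BSDEs, not even the Lipschitz theory, and no BMO martingales. The Doob–Meyer decomposition shows that the value process solves the equation up to a nondecreasing process. Doob's maximal inequality, applied to the wealth along a minimizing sequence, shows that this process vanishes. Admissibility of the optimal strategy follows from Jensen's inequality.

## 1. Introduction

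Consider an investor with exponential utility whose assets may jump, and whose constraints may change, at each of $n$ default times. Under a conditional density hypothesis, her problem splits into $n+1$ control problems in the Brownian filtration [9, 16]. Jiao, Kharroubi and Pham [8, Theorems 4.1 and 4.2] attach to these problems a recursive system of BSDEs, indexed by the past defaults, with generators quadratic in $z$ and exponential in $y$. They prove that the system has a unique bounded solution, and that this solution gives the value functions and an optimal strategy.

Their existence proof truncates the generator in two ways and solves the truncated equations by Kobylanski's theorem [12]. It then applies two comparison theorems and passes to the limit by monotone stability. Their verification proof, like that of Hu, Imkeller and Müller [7], needs a BMO estimate and Kazamaki's theorem. One can shorten the existence part by quoting more of the quadratic theory, such as [2], but the difficulty then sits in the quoted theorem. The alternative constructions of quadratic BSDEs in [19, 1] rest on BMO estimates, combined with a fixed point argument or with Malliavin calculus. The related results with jumps in [11, 15] also rely on the quadratic theory.

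Our proof approximates no equation. We define $v$ as the value process over bounded strategies. It satisfies the required equation up to a nondecreasing process $K$, and for every bounded strategy $\pi$,
$$
\mathbb E\Big[K_T\inf_{t\le T}e^{-pX^\pi_t}\Big]\le \text{cost of }\pi-\text{optimal cost},
$$
where $X^\pi$ is the wealth started from zero. Under the risk-neutral measure $X^\pi$ is a martingale, so its expected gains equal its expected losses, and the cost controls the losses. Hence $\sup_tX_t^\pi$ is bounded in probability along a minimizing sequence, which forces $K=0$. The strategies need not converge in any sense. The same martingale property gives the lower bound on $v$ and the admissibility of the optimizer.

Several ingredients are not new. The submartingale property of the value process is classical [6]. The closest work is that of Lim and Quenez [13]. In a default model, they identify the value as the maximal subsolution of a BSDE. For bounded coefficients they also identify it as the maximal solution and as a limit of solutions of Lipschitz equations. In [14, 9] the process $K$ is removed by means of an optimizer supplied by convex duality. Delbaen, Hu and Bao [4] obtain such an optimizer, for convex generators, from weak compactness, and our proof that $K$ is nondecreasing uses the same truncation as theirs. The inequality displayed above is akin to the minimality condition for second-order BSDEs [17]. Lemma 4.1(a) is the usual entropy inequality of exponential hedging [3]. The exponential change of variable appears in [8, 12], and the verification follows the martingale optimality principle as in [7]. What we add is the removal of $K$ by a maximal inequality, with no optimizer and no convexity, and the use of the entropy inequality in place of BMO theory.

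We take for granted textbook stochastic calculus [5]: Itô's formula, Girsanov's theorem, martingale inequalities, regularization and Doob–Meyer decomposition of submartingales, and Brownian martingale representation. Two classical measurability theorems are stated where they are used.

Sections 2 and 3 recall the model and the investment problem. Section 4 states and proves the theorem. The statement makes explicit two conditions that are used tacitly in [8], and Section 5 shows by examples that neither can be dropped.

## 2. Market model with successive defaults

### 2.1. Information and default histories

Let $W$ be an $m$-dimensional Brownian motion on $(\Omega,\mathcal G,\mathbb P)$, with augmented filtration $\mathbb F=(\mathcal F_t)$. Fix $T<\infty$ and let $\mathcal P$ be the predictable $\sigma$-field on $[0,T]\times\Omega$. The abbreviation "a.e." refers to $dt\otimes d\mathbb P$, and $L^2_W$ is the space of predictable $\mathbb R^m$-valued processes that are square integrable for this measure.

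Defaults occur at times $\tau_1\le\dots\le\tau_n$ and carry marks $L_1,\dots,L_n$ in a Polish space $E$. We set $\tau_0=0$ and $\tau_{n+1}=\infty$. A *history* of length $k$ is a tuple
$$h=(\theta_1,\ell_1,\dots,\theta_k,\ell_k),\qquad 0=\theta_0\le\theta_1\le\dots\le\theta_k,\quad \ell_i\in E .$$
We write $(h,t,\ell)$ for $h$ followed by a default at time $t$ with mark $\ell$, and $\mathbf h_k=(\tau_1,L_1,\dots,\tau_k,L_k)$. The histories of length $k$ with $\theta_k\le T$ form a Polish space $I_k$.

An *indexed process* is a $\mathcal P\otimes\mathcal B(I_k)$-measurable map. Its path properties are understood for each fixed $h$, outside a null set. We often omit the argument $h$.

Let $\eta_{k+1}(h,d\ell)$ be nonnegative kernels that depend on $h$ through its marks. Starting from the unit mass $\mu_0$ at the empty history, put
$$\mu_{k+1}(dh,dt,d\ell)=\mu_k(dh)\,\mathbf 1_{t\ge\theta_k}\,dt\,\eta_{k+1}(h,d\ell).$$

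*Density hypothesis.* The conditional law of $\mathbf h_n$ given $\mathcal F_T$ has a jointly measurable density $\alpha^n_T$ with respect to $\mu_n$.

For $k<n$, define $\alpha_T^k(h)=\int_{T\vee\theta_k}^\infty\int_E\alpha_T^{k+1}(h,t,\ell)\,\eta_{k+1}(h,d\ell)\,dt$. By a monotone class argument and Tonelli's theorem, every $\mathcal F_T\otimes\mathcal B(I_k)$-measurable $F\ge0$ satisfies
$$
\mathbb E\big[F(\mathbf h_k)\mathbf 1_{\tau_k\le T<\tau_{k+1}}\big]=\int_{I_k}\mathbb E\big[F(h)\alpha_T^k(h)\big]\,\mu_k(dh).\tag{2.1}
$$

### 2.2. Assets and claim

After $k$ defaults, the returns of the $d$ assets have drift $b^k$ and volatility $\sigma^k$. These are indexed processes with values in $\mathbb R^d$ and $\mathbb R^{d\times m}$, and $b^k=\sigma^k\lambda^k$ for an indexed risk premium $\lambda^k$. A further default at time $t$ with mark $\ell$ produces the relative jump $\gamma_t^k(h,\ell)\in[-1,\infty)^d$, which is $\mathcal P\otimes\mathcal B(I_k\times E)$-measurable.

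As in [8, Remark 2.2], assets that are no longer traded have zero rows in $\sigma^k$ and $\gamma^k$, and the other rows of $\sigma^k$ are linearly independent. Thus $a'\gamma_t^k(\ell)$ is a linear function of $(\sigma_t^k)'a$, where the prime denotes transposition. We need this only to show that a minimum is attained.

The investor owes a claim $H_T$, equal to $H_T^k(\mathbf h_k)$ on $\{\tau_k\le T<\tau_{k+1}\}$, where $H_T^k$ is $\mathcal F_T\otimes\mathcal B(I_k)$-measurable.

## 3. The investment problem

### 3.1. Strategies and wealth

Let $U(x)=-e^{-px}$ with $p>0$, and let $A^0,\dots,A^n$ be closed subsets of $\mathbb R^d$ containing $0$. A strategy in regime $k$ is an $A^k$-valued indexed process $\pi^k$ with $\int_{\theta_k}^T|(\sigma_t^k)'\pi_t^k|^2dt<\infty$ a.s. Its wealth follows
$$
dX_t^k=(\pi_t^k)'(b_t^k\,dt+\sigma_t^k\,dW_t),\qquad \theta_k\le t\le T.
$$
We write $X^{k,x}$ for the solution that starts from $x\in\mathbb R$ at time $\theta_k$.

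**Definition 3.1.** The strategy $\pi^k$ is *admissible*, written $\pi^k\in\mathcal A^k$, if for each $h\in I_k$ the process $U(X^{k,x})$ is of class (D) and, when $k<n$,
$$
\mathbb E\int_{\theta_k}^T\!\!\int_E\big|U\big(X_t^{k,x}+(\pi_t^k)'\gamma_t^k(\ell)\big)\big|\,\eta_{k+1}(h,d\ell)\,dt<\infty .
$$

A family $\pi=(\pi^0,\dots,\pi^n)$ and an initial capital $x$ determine indexed wealth processes through $X_0^0=x$ and
$$X_t^{k+1}(h,t,\ell)=X_t^k(h)+\pi_t^k(h)'\gamma_t^k(h,\ell).$$
The terminal wealth $X_T$ equals $X_T^k(\mathbf h_k)$ on $\{\tau_k\le T<\tau_{k+1}\}$.

### 3.2. Value functions

The global problem is
$$
\mathcal V(x)=\sup_{\pi\in\mathcal A^0\times\dots\times\mathcal A^n}\mathbb E\big[U(X_T-H_T)\big].\tag{3.1}
$$
For $\nu\in\mathcal A^k$, let $\mathcal A^k(t,\nu)$ be the set of admissible strategies that agree with $\nu$ up to time $t$. The value functions of the regimes are defined backward in $k$, for $\theta_k\le t\le T$, by
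$$
\begin{aligned}
V_t^k(x,h,\nu)=\operatorname*{ess\,sup}_{\pi\in\mathcal A^k(t,\nu)}\mathbb E\Big[&U(X_T^{k,x}-H_T^k)\,\alpha_T^k\\
&+\int_t^T\!\!\int_E V^{k+1}\big(X_s^{k,x}+\pi_s'\gamma_s^k(\ell),(h,s,\ell)\big)\,\eta_{k+1}(h,d\ell)\,ds\,\Big|\,\mathcal F_t\Big].
\end{aligned}\tag{3.2}
$$
Here $V^k(x,h)=V^k_{\theta_k}(x,h,0)$, and the integral is absent when $k=n$. The proof below provides a version of $V^{k+1}$ that is jointly measurable and continuous in $x$, and (3.2) is read with that version.

## 4. The recursive system of BSDEs

The system of [8] consists of the following equations, for $k=0,\dots,n$ and $h\in I_k$:
$$
Y_t^k=H_T^k+\frac1p\ln\alpha_T^k+\int_t^T\inf_{a\in A^k}\varphi_s^k(Y_s^k,Z_s^k,a)\,ds-\int_t^TZ_s^k\cdot dW_s,\qquad\theta_k\le t\le T.\tag{Ek}
$$
The function under the infimum is
$$
\varphi_t^k(y,z,a)=\frac p2\big|z-(\sigma_t^k)'a\big|^2-a'b_t^k+\frac1p e^{-py}c_t^k(a),
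$$
where $c^n=0$ and, for $k<n$,
$$
c_t^k(a)=\int_E\exp\big(pY_t^{k+1}(h,t,\ell)-p\,a'\gamma_t^k(h,\ell)\big)\,\eta_{k+1}(h,d\ell)\in[0,\infty].
$$
A *solution* is a family of indexed processes $(Y^k,Z^k)_{0\le k\le n}$ satisfying (Ek), such that $Y^k$ is continuous and bounded uniformly in $h$, and $\mathbb E\int_{\theta_k}^T|Z_t^k|^2dt<\infty$ for each $h$.

We consider three conditions.

- **(HB)** $\lambda^k$, $H_T^k$ and $\ln\alpha_T^k$ are essentially bounded, uniformly in $k$ and $h\in I_k$.
- **(HM)** The masses $\eta_{k+1}(h,E)$ are bounded uniformly in $k$ and $h$.
- **(HC)** The sets $(\sigma_t^k)'A^k$ are closed.

Condition (HB) is the stated hypothesis of [8]. Condition (HM) is used there to bound the truncated generator, in Step 1 of the proof of Theorem 4.1. Condition (HC) is used to attain the minimum, in Step 3 of the proof of Theorem 4.2. The following statement contains both of those theorems.

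**Theorem 4.1.** *Assume* (HB) *and* (HM).

(i) *The system* (Ek), $k=0,\dots,n$, *has a unique solution.*

(ii) *For all $k$, $x\in\mathbb R$, $h\in I_k$ and $\nu\in\mathcal A^k$,*
$$
V_t^k(x,h,\nu)=U\big(X_t^{k,x}-Y_t^k(h)\big),\qquad\theta_k\le t\le T,\tag{4.1}
$$
*where $X^{k,x}$ is the wealth of $\nu$. Moreover, $\mathcal V(x)=U(x-Y_0^0)$.*

(iii) *If* (HC) *also holds, there are indexed processes $\hat\pi^k$ with*
$$
\hat\pi_t^k\in\operatorname*{arg\,min}_{a\in A^k}\Big\{\frac p2\Big|Z_t^k+\frac1p\lambda_t^k-(\sigma_t^k)'a\Big|^2+\frac1pe^{-pY_t^k}c_t^k(a)\Big\},\qquad\theta_k\le t\le T.\tag{4.2}
$$
*Every such family is admissible. It is optimal in each regime and for the global problem* (3.1).

Sections 4.1–4.3 treat a single equation. Section 4.4 carries out the induction.

### 4.1. Change of variable and preliminary estimates

Fix $k$ and $h$, and drop them from the notation. If $k<n$, suppose that $Y^{k+1}$ is a given indexed process, bounded everywhere by a constant. Put $\xi=e^{pH_T^k}\alpha_T^k$. In order to work on $[0,T]$, redefine $\sigma$, $\lambda$ and $c$ to be zero before $\theta_k$. By (HB) and (HM), there is a constant $M$, independent of $h$, such that
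$$
|\lambda|\le M\ \text{ a.e.},\qquad M^{-1}\le\xi\le M\ \text{ a.s.},\qquad c(0)\le M .
$$

Call a predictable pair $(v,\zeta)$ *regular* if $v$ lies between two positive constants and $\zeta\in L^2_W$. With such a pair we associate
$$
g_t(a)=\tfrac12v_t|p\sigma_t'a|^2-p\sigma_t'a\cdot(\lambda_tv_t+\zeta_t)+c_t(a),\qquad G_t=\inf_{a\in A}g_t(a).
$$
If $v=e^{pY}$ and $\zeta=pvZ$, then $g_t(a)=pv_t\big(\varphi_t(Y_t,Z_t,a)-\frac p2|Z_t|^2\big)$ for $t\ge\theta_k$. Completing the square shows that the minimizers of $g_t$ are those in (4.2). Itô's formula turns (Ek) into
$$
dv_t=-G_t\,dt+\zeta_t\cdot dW_t,\qquad v_T=\xi .\tag{4.3}
$$
Since $G=0$ before $\theta_k$, a solution on $[\theta_k,T]$ extends to $[0,T]$ by $v_t=\mathbb E[v_{\theta_k}|\mathcal F_t]$. For fixed $h$, solving (Ek) is therefore the same as finding a regular solution of (4.3) on $[0,T]$.

For a strategy $\pi$, now without index, put $u^\pi=p\sigma'\pi$ and
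$$
\Gamma_t^\pi=\exp\Big(-\int_0^tu_s^\pi\cdot(dW_s+\lambda_s\,ds)\Big),\qquad
J_t(\pi)=\frac1{\Gamma_t^\pi}\,\mathbb E\Big[\Gamma_T^\pi\xi+\int_t^T\Gamma_s^\pi c_s(\pi_s)\,ds\,\Big|\,\mathcal F_t\Big].
$$
Thus $\Gamma^\pi=e^{-pX}$ for the wealth $X$ started from zero, and the cost $J_t(\pi)$ depends only on the values of $\pi$ after $t$. As $Y^{k+1}$ is bounded, the conditions of Definition 3.1 say that $\Gamma^\pi$ is of class (D) and $\mathbb E\int_0^T\Gamma_t^\pi c_t(\pi_t)\,dt<\infty$. We write $\nu\oplus_t\pi$ for the strategy equal to $\nu$ on $[0,t]$ and to $\pi$ on $(t,T]$.

Given $v$, set
$$R_t^\pi=\Gamma_t^\pi v_t+\int_0^t\Gamma_s^\pi c_s(\pi_s)\,ds .$$
If $dv=dB+\zeta\cdot dW$ with $B$ of finite variation, and $\int_0^Tc_t(\pi_t)\,dt<\infty$ a.s., the product rule gives
$$
dR_t^\pi=\Gamma_t^\pi\big(dB_t+g_t(\pi_t)\,dt\big)+\Gamma_t^\pi(\zeta_t-v_{t-}u_t^\pi)\cdot dW_t .\tag{4.4}
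$$

The next lemma contains the two estimates on which the proof rests. Let $\rho$ be the stochastic exponential of $-\int\lambda\cdot dW$. Put $d\mathbb Q=\rho_T\,d\mathbb P$ and $\kappa=e^{M^2T/2}$, so that $\mathbb E[\rho_T^2]\le\kappa^2$.

**Lemma 4.1.** *Suppose that $u^\pi\in L_W^2$, and write $\Gamma=\Gamma^\pi$. Then:*

(a) *$\Gamma_\tau\le\kappa\,\mathbb E[\Gamma_T|\mathcal F_\tau]$ for every stopping time $\tau\le T$;*

(b) *$\mathbb Q\big(\inf_t\Gamma_t\le e^{-r}\big)\le\kappa\,\mathbb E[\Gamma_T]^{1/2}/r$ for every $r>0$.*

*Proof.* Under $\mathbb Q$, the process $W+\int\lambda\,dt$ is a Brownian motion, and $\mathbb E^{\mathbb Q}\big[(\int_0^T|u_t^\pi|^2dt)^{1/2}\big]<\infty$ by Cauchy–Schwarz. By the Burkholder–Davis–Gundy inequality, $\ln\Gamma$ is a $\mathbb Q$-martingale starting from $0$.

Bayes' rule and Jensen's inequality give (a):
$$
\mathbb E[\Gamma_T|\mathcal F_\tau]=\mathbb E^{\mathbb Q}\Big[\Gamma_T\frac{\rho_\tau}{\rho_T}\Big|\mathcal F_\tau\Big]\ge\exp\Big(\ln\Gamma_\tau-\frac12\mathbb E^{\mathbb Q}\Big[\int_\tau^T|\lambda_t|^2dt\,\Big|\mathcal F_\tau\Big]\Big)\ge\frac{\Gamma_\tau}\kappa .
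$$
Doob's maximal inequality, the bound $(\ln y)^+\le\sqrt y$ and Cauchy–Schwarz give (b):
$$
r\,\mathbb Q\big(\inf_t\Gamma_t\le e^{-r}\big)\le\mathbb E^{\mathbb Q}[(\ln\Gamma_T)^-]=\mathbb E^{\mathbb Q}[(\ln\Gamma_T)^+]\le\mathbb E\big[\rho_T\sqrt{\Gamma_T}\big]\le\kappa\,\mathbb E[\Gamma_T]^{1/2}.\qquad\square
$$

For $\varepsilon\ge0$, an *$\varepsilon$-minimizer* is a predictable $A$-valued process $\pi$ with $g(\pi)\le G+\varepsilon v$ a.e.

**Lemma 4.2.** *Let $(v,\zeta)$ be regular.*

(a) *$G$ is predictable, and an $\varepsilon$-minimizer exists for each $\varepsilon>0$. One exists for $\varepsilon=0$ if the infimum is always attained. If the data and $(v,\zeta)$ are jointly measurable in an additional parameter, then so is $G$, and the minimizers can be chosen jointly measurable.*

(b) *$G\le M$ and $\mathbb E\int_0^T|G_t|\,dt<\infty$. Every $\varepsilon$-minimizer satisfies $\mathbb E\int_0^T\big(|u_t^\pi|^2+c_t(\pi_t)\big)dt<\infty$.*

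*Proof.* (a) Capping the integrand of $c$ at $j$ gives functions $g^j\uparrow g$ that are continuous in $a$ and measurable in the other variables. Hence $g$ is lower semicontinuous in $a$, and $\min_Cg=\sup_j\min_Cg^j$ is measurable for every compact $C\subset A$. It follows that $G$ is measurable. It is finite by the bounds in the proof of (b).

The set $\{a\in A:g(a)\le G+\varepsilon v\}$ is closed and nonempty. It meets $C$ exactly on the measurable set $\{\min_Cg\le G+\varepsilon v\}$, and every open subset of $A$ is a countable union of compact sets. We conclude by the Kuratowski–Ryll-Nardzewski theorem [10, Theorem 12.13]: a map from a measurable space to the nonempty closed subsets of a Polish space has a measurable selection if, for each open set, the points whose image meets it form a measurable set.

(b) With $q=\lambda+\zeta/v\in L_W^2$, we have $g(a)=\frac v2|p\sigma'a-q|^2+c(a)-\frac v2|q|^2$. Thus $-\frac v2|q|^2\le G\le g(0)\le M$, and an $\varepsilon$-minimizer satisfies
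$$\tfrac v2|u^\pi-q|^2+c(\pi)\le M+\varepsilon v+\tfrac v2|q|^2 .\qquad\square$$

### 4.2. Existence for a fixed history

**Proposition 4.1.** *Equation* (4.3) *has a regular solution, with*
$$
(\kappa M)^{-1}\le v\le M(1+T).\tag{4.5}
$$

*Proof.* Let $\mathcal A_b$ be the set of strategies for which $u^\pi$ and $c(\pi)$ are bounded. It contains $0$ and is stable under pasting along predictable sets. For $\pi\in\mathcal A_b$, both $\sup_t\Gamma_t^\pi$ and $\sup_t1/\Gamma_t^\pi$ have moments of all orders. Define
$$
v_t=\operatorname*{ess\,inf}_{\pi\in\mathcal A_b}J_t(\pi).
$$
Then $v_T=\xi$. Lemma 4.1(a) gives the lower bound in (4.5), and the choice $\pi=0$ gives the upper bound.

*Step 1: Dynamic programming.* Fix $t$. Given two strategies in $\mathcal A_b$, one may follow after $t$ whichever has the smaller cost $J_t$. The family $\{J_t(\pi)\}$ is therefore stable under minima, and $J_t(\pi^j)\downarrow v_t$ for some sequence in $\mathcal A_b$. For $\pi\in\mathcal A_b$ and $s\le t$,
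$$
\Gamma_s^\pi v_s\le\Gamma_s^\pi J_s(\pi\oplus_t\pi^j)=\mathbb E\Big[\Gamma_t^\pi J_t(\pi^j)+\int_s^t\Gamma_r^\pi c_r(\pi_r)\,dr\,\Big|\,\mathcal F_s\Big].
$$
Letting $j\to\infty$ shows that $R^\pi$ is a submartingale.

Moreover, $\mathbb E[v_t]=\inf_\pi\mathbb E[J_t(\pi)]$ is an infimum of continuous functions of $t$. So the nondecreasing function $t\mapsto\mathbb E[R_t^0]$ is upper semicontinuous, hence right-continuous. Therefore $R^0=v+\int c(0)\,dt$ has a càdlàg version, and so has $v$. We use this version.

*Step 2: The equation holds up to a nondecreasing process.* The submartingale $R^0$ is bounded, so the martingale in its Doob–Meyer decomposition is square integrable. By martingale representation,
$$dv=dB+\zeta\cdot dW,$$
where $\zeta\in L_W^2$ and $B$ is predictable, of finite variation and null at $0$. Let $g$ and $G$ be associated with the regular pair $(v_-,\zeta)$, and put
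$$
K^\pi=B+\int_0^\cdot g_t(\pi_t)\,dt,\qquad K=B+\int_0^\cdot G_t\,dt .
$$
For $\pi\in\mathcal A_b$, the submartingale $R^\pi$ is of class (D). By (4.4) and the uniqueness of the decomposition, its increasing part is $\int\Gamma^\pi dK^\pi$. Hence $K^\pi$ is nondecreasing, and
$$
\mathbb E\int_0^T\Gamma_t^\pi\,dK_t^\pi=\mathbb E[R_T^\pi]-R_0^\pi=J_0(\pi)-v_0 .\tag{4.6}
$$

The process $K$ is also nondecreasing. Indeed, take an $\varepsilon$-minimizer $\pi^\varepsilon$ with $\varepsilon>0$, and replace it by $0$ on the set $S_N=\{|u^{\pi^\varepsilon}|+c(\pi^\varepsilon)>N\}$. The resulting strategy $\pi$ belongs to $\mathcal A_b$, and
$$
0\le K_t^\pi-K_t\le\int_0^T\big(\varepsilon v_s+(M-G_s)\mathbf 1_{S_N}\big)\,ds\qquad\text{for all }t .
$$
By Lemma 4.2(b), the right side tends to $0$ a.s. as $N\to\infty$ and then $\varepsilon\to0$ along a sequence. So $K$ is a limit of nondecreasing processes.

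*Step 3: The nondecreasing process vanishes.* Choose $\pi^j\in\mathcal A_b$ with $J_0(\pi^j)\downarrow v_0$, and write $\Gamma^j=\Gamma^{\pi^j}$. Since $0\le dK\le dK^{\pi^j}$, identity (4.6) gives
$$
\mathbb E\big[K_T\inf_t\Gamma_t^j\big]\le J_0(\pi^j)-v_0\longrightarrow0 .
$$
Thus $K_T\inf_t\Gamma_t^j\to0$ in probability, under $\mathbb P$ and hence under $\mathbb Q$. Also $\mathbb E[\Gamma_T^j]\le MJ_0(\pi^1)$. By Lemma 4.1(b), for every $r>0$,
$$
\mathbb Q\Big(K_T>\frac1r\Big)\le\mathbb Q\Big(K_T\inf_t\Gamma_t^j>\frac{e^{-r}}r\Big)+\frac{\kappa\sqrt{MJ_0(\pi^1)}}r .
$$
Let $j\to\infty$ and then $r\to\infty$. We obtain $K_T=0$ a.s., so $B=-\int G\,dt$. Hence $v$ is continuous and $(v,\zeta)$ solves (4.3). $\square$

### 4.3. Verification and uniqueness

**Proposition 4.2.** *Let $(v,\zeta)$ be any regular solution of* (4.3), *and let $t\in[0,T]$.*

(a) *Every admissible $\pi$ satisfies $v_t\le J_t(\pi)$.*

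(b) *Let $\nu$ be admissible, $\varepsilon\ge0$, and $\pi^\varepsilon$ an $\varepsilon$-minimizer. Then $\pi=\nu\oplus_t\pi^\varepsilon$ is admissible and $J_t(\pi)\le e^{\varepsilon T}v_t$.*

*In particular, the regular solution is unique.*

*Proof.* By (4.4), the drift of $R^\pi$ is $\Gamma^\pi(g(\pi)-G)\ge0$.

(a) If $\pi$ is admissible, the local submartingale $R^\pi$ is of class (D), hence a submartingale. The inequality $R_t^\pi\le\mathbb E[R_T^\pi|\mathcal F_t]$ is the claim.

(b) Lemma 4.2(b) shows that $\pi$ is a strategy to which (4.4) applies. After time $t$, the drift of $R^\pi$ is at most $\varepsilon\Gamma^\pi v$. Therefore
$$
e^{-\varepsilon s}\Gamma_s^\pi v_s+\int_t^se^{-\varepsilon r}\Gamma_r^\pi c_r(\pi_r)\,dr,\qquad t\le s\le T,
$$
is a nonnegative local supermartingale. Its initial value is integrable because $\Gamma_t^\pi=\Gamma_t^\nu$, so it is a supermartingale. This gives $J_t(\pi)\le e^{\varepsilon T}v_t$. It also shows that $\Gamma_T^\pi$ and $\int_t^T\Gamma_s^\pi c_s(\pi_s)\,ds$ are integrable.

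It remains to check class (D). Apply Lemma 4.1(a) to $0\oplus_t\pi^\varepsilon$ at time $\tau\vee t$, and multiply by $\Gamma_t^\nu$. For every stopping time $\tau\le T$ we obtain
$$
\Gamma_\tau^\pi\le\Gamma_{\tau\wedge t}^\nu+\kappa\,\mathbb E[\Gamma_T^\pi|\mathcal F_{\tau\vee t}].
$$
Both terms on the right form uniformly integrable families, so $\pi$ is admissible.

Finally, take $\nu=0$ and let $\varepsilon\downarrow0$. By (a) and (b), $v_t$ is the essential infimum of $J_t$ over admissible strategies. This determines the continuous process $v$, and hence $\zeta$. $\square$

### 4.4. Backward induction

*Proof of Theorem 4.1.*

*Step 1: Measurability in the history.* In the setting of Section 4.1, we show that the solutions found for the various $h$ can be chosen to form indexed processes. Let $\mathcal S^2$ be the space of continuous adapted processes with square integrable supremum. Since the filtration is Brownian, $\mathcal S^2$ and $L_W^2$ are separable Banach spaces.

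We first choose representatives by the standard device of rapid approximation (compare [18]). In either space, fix a dense sequence of predictable processes. For an element $w$, let $w^{(j)}$ be the first term of the sequence within distance $2^{-j}$ of $w$. Put $\bar w_t(\omega)=\lim_jw_t^{(j)}(\omega)$ where a finite limit exists, and $0$ elsewhere. Then $\bar w_t(\omega)$ is jointly measurable, predictably in $(t,\omega)$ and Borel in $w$. Since the errors are summable, $\bar w$ represents $w$.

Consider the set of $(h,v,\zeta)\in I_k\times\mathcal S^2\times L_W^2$ such that, a.e., $\bar v$ satisfies (4.5) and
$$
\bar v_t=\xi(h)+\int_t^TG_s\,ds-(\bar N_T-\bar N_t).
$$
Here $N=\int\zeta\cdot dW\in\mathcal S^2$ depends continuously on $\zeta$, and $G$ is computed from $h$, $\bar\zeta$ and the projection of $\bar v$ on the interval in (4.5). All terms are jointly measurable by Lemma 4.2(a), so the set is Borel by Fubini's theorem. By Propositions 4.1 and 4.2, it is the graph of the solution map $h\mapsto(v(h),\zeta(h))$.

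A map between Polish spaces with a Borel graph is Borel [10, Theorem 14.12]. Composing the solution map with $w\mapsto\bar w$ therefore gives indexed processes. After projecting $v$ on the interval in (4.5), these bounds hold everywhere.

*Step 2: Existence and uniqueness.* Start from $k=n$, where $c^n=0$. At each level, Step 1 provides indexed processes $(v^k,\zeta^k)$, and
$$Y^k=\frac1p\ln v^k,\qquad Z^k=\frac{\zeta^k}{p\,v^k}$$
solve (Ek). By (4.5), $Y^k$ is bounded everywhere by a constant, so the construction can be repeated at level $k-1$.

If two solutions agree at level $k+1$, Fubini's theorem shows that, for each $h$, they define the same function $c^k_t(\cdot)$ a.e. By Proposition 4.2, they then agree at level $k$. The same proposition gives uniqueness at level $n$. This proves (i).

*Step 3: Values and optimal strategies in each regime.* Suppose that $k=n$, or that (4.1) holds at level $k+1$. In the latter case,
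$$V^{k+1}(x,(h,s,\ell))=-e^{-px}v_s^{k+1}(h,s,\ell).$$
In both cases, the conditional expectation in (3.2) equals $U(X_t^{k,x})J_t(\pi)$, and $X_t^{k,x}$ depends only on $\nu$.

For $\varepsilon>0$, Lemma 4.2(a) provides indexed $\varepsilon$-minimizers $\pi^{k,\varepsilon}$. By Proposition 4.2, the strategy $\nu\oplus_t\pi^{k,\varepsilon}$ belongs to $\mathcal A^k(t,\nu)$ and costs at most $e^{\varepsilon T}v_t^k$, while every element of $\mathcal A^k(t,\nu)$ costs at least $v_t^k$. Hence $V_t^k=U(X_t^{k,x})\,v_t^k$, which is (4.1).

By Section 2.2, $g_t(a)$ depends on $a$ only through $(\sigma_t^k)'a$. As a function of this vector, it is lower semicontinuous and tends to infinity at infinity. Under (HC) its infimum is therefore attained, and Lemma 4.2(a) gives indexed processes satisfying (4.2). Any such process $\hat\pi^k$ is a $0$-minimizer. By Proposition 4.2, it is admissible and $J_t(\hat\pi^k)=v_t^k$ for each $t$. So it is optimal in regime $k$.

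*Step 4: The global problem.* For an admissible family $\pi$ with wealth processes $X^k$, define in $[0,\infty]$
$$
\Phi_k=\int_{I_k}\mathbb E\big[e^{-pX_{\theta_k}^k}v_{\theta_k}^k\big]\,d\mu_k,\qquad
\Psi_k=\int_{I_k}\mathbb E\big[e^{-p(X_T^k-H_T^k)}\alpha_T^k\big]\,d\mu_k,\qquad\Phi_{n+1}=0 .
$$
Then $\Phi_0=-U(x-Y_0^0)$, and $\sum_k\Psi_k=-\mathbb E[U(X_T-H_T)]$ by (2.1). The definitions of $c^k$ and $\mu_{k+1}$, together with Tonelli's theorem, give
$$
\Psi_k+\Phi_{k+1}=\int_{I_k}\mathbb E\big[e^{-pX_{\theta_k}^k}J_{\theta_k}(\pi^k)\big]\,d\mu_k .
$$
By Proposition 4.2, this quantity is at least $\Phi_k$, and it is at most $e^{\varepsilon T}\Phi_k$ when $\pi^k$ is an $\varepsilon$-minimizer. Iterating in $k$, we find that $\sum_k\Psi_k\ge\Phi_0$ for every admissible family, and that $\sum_k\Psi_k\le e^{(n+1)\varepsilon T}\Phi_0$ for a family of $\varepsilon$-minimizers. Letting $\varepsilon\downarrow0$ completes (ii). Taking $\varepsilon=0$ completes (iii). $\square$

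**Remark 4.1.** In [8], uniqueness and the identity (4.1) are derived from the existence of an exact minimizer. Here they hold without (HC), because $\varepsilon$-minimizers suffice.

## 5. Two examples on the hypotheses

In both examples, (HB) holds and the constraint sets are closed and contain $0$.

**Example 5.1** (Part (i) can fail without (HM)). Let $n=2$, $E=\{1,2,\dots\}$, $\eta_1(\{i\})=2^{-i}$ and $\eta_2(h,\cdot)=\ell_1\delta_1$. Take $H_T=0$, $\lambda^k=0$ and $A^k=\{0\}$. With a normalizing constant $C$, let
$$
\alpha_T^2=Ce^{-\theta_2}\ \text{ if }\theta_2\le T,\qquad\alpha_T^2=Ce^{-\theta_2}/\ell_1\ \text{ if }\theta_2>T .
$$
Then $\alpha_T^1=Ce^{-T}$ on $I_1$ and $\alpha_T^0$ is a positive constant, so (HB) holds. Equation (4.3) is linear. It forces $e^{pY^2}=Ce^{-\theta_2}$ and
$$
e^{pY_t^1(\theta_1,\ell_1)}=Ce^{-T}+C\ell_1\big(e^{-t}-e^{-T}\big).
$$
Thus $Y^1$ is not bounded uniformly in the history.

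**Example 5.2** (Part (iii) can fail without (HC)). Let $d=m=2$ and $p=1$. In the last regime, take deterministic terminal data, $\sigma^n=\operatorname{diag}(1,0)$, $b^n=\lambda^n=(1,0)'$ and
$$
A^n=\{0\}\cup\{(1-1/j,\,j):j\ge1\}.
$$
Then $Z^n=0$, and (4.2) asks for a minimizer of $|1-a_1|^2$ over $A^n$. The infimum is $0$ and is not attained.
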